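# Exponentially long-lived Discrete Time Crystals from a single ancilla

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one ancilla qubit can hold $N$ non-interacting spins in a period-doubled state for $e^{cN}$ driving cycles. The couplings may be unequal, the spins may be partially polarized, and the pulse errors on both spins and ancilla need not shrink with $N$. The usual kicked central spin model cannot do this: for generic couplings its subharmonic peak vanishes in the thermodynamic limit. We also prove that dephasing makes period doubling stable against nonlinear distortions of the ancilla-induced interaction, a result that covers spin-mechanical systems. Finally, the exponential protection can be passed to a remote spin register with no net polarization.

## Introduction

A discrete time crystal (DTC) responds to a periodic drive at a multiple of its period. The response should survive errors in the drive and last for a time that diverges with system size [1]. Prethermalization gives a long lifetime, but one set by the drive frequency [2]. Pal *et al.* [3] and Geng *et al.* [4] observed robust period doubling of spins that interact only with an ancilla. The analysis in Ref. [4] is first order in the rotation error and assumes identical couplings and full polarization. Simulations of small clusters suggested a lifetime exponential in $N$ and an ordered phase at large $N$ [3]. Later work treated Heisenberg couplings in finite systems [5]. Exact revivals are known at specially tuned interaction strengths [6,7], and there is numerical evidence for extended DTC regions in central spin [6] and uniform collective spin models [8]. To our knowledge, no lifetime diverging with $N$ has been proved for non-interacting spins and one ancilla qubit with generic couplings and imperfect control.

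Here we give such proofs, to all orders in the errors, for the three settings of Ref. [4]. (i) For a central spin, we show that the standard protocols fail at large $N$, and we construct one with an exponential lifetime. (ii) For a mechanical mode, and for general ancilla-induced nonlinearities, we prove that period doubling lasts forever in the thermodynamic limit. (iii) For two coupled ancillas, we prove remote stabilization. A field or a well-controlled spin that already oscillates at half the drive frequency is known to prolong a DTC [9], and so is measurement-based error correction [10]. In our protocol the spins generate the subharmonic field themselves, and the evolution is unitary. The longer proofs are in the Supplementary Information (SI).

## Electron-Nuclear spin system

A central spin $S=1/2$ couples to $N$ nuclear spins through

$$H=S^zB+\omega S^x,\qquad B=\tfrac12\sum_k g_k\sigma_k^z\equiv \tfrac N2\,b,\qquad |g_k|\le g_m. \tag{1}$$

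We write $X(\theta)$ and $Z(\theta)$ for rotations about $x$ and $z$, acting on spinors or on Bloch vectors. Period doubling is measured by the staggered magnetization after $n$ cycles,

$$\mathcal M(n)=\frac{(-1)^n}{N}\sum_k\langle\sigma^z_k(n)\rangle .$$

Its time average is the height of the subharmonic peak. The symbol $\mathbb E$ averages over random couplings and pulses. The constants $c,C>0$ never depend on $N$ or $n$.

Consider first

$$U_F=e^{-i\vartheta S^x}\,X(\pi-\epsilon)^{\otimes N}\,e^{-i\tau H}. \tag{2}$$

The choice $\vartheta=0$ is the protocol of Ref. [4]. The choice $\omega=0$, $\vartheta=\pi-\epsilon$ is that of Refs. [3,6].

**Theorem 1.** *Fix $\omega$, $\tau>0$, $0<|\epsilon|<\pi$ and $\vartheta\ne\pi \pmod{2\pi}$. There is a countable set $\mathcal G$ with the following property. Let the $g_k$ be independent and identically distributed (i.i.d.) and almost surely outside $\mathcal G$; identical couplings are allowed. Then for any initial state $|\chi\rangle|v\rangle^{\otimes N}$,*

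$$\lim_{M\to\infty}\ \limsup_{N\to\infty}\ \mathbb E\,\Big|\frac1M\sum_{n<M}\mathcal M(n)\Big|=0 .$$

The proof (SI A) shows that a large bath records the history of the ancilla. The ancilla then acts as a classical telegraph field with no lasting subharmonic component. The signatures seen in small clusters are real, but the exponential growth suggested in Ref. [3] cannot continue at generic parameters. At the excluded point $\vartheta=\pi$, the ancilla is a perfectly tuned period-two clock that needs no bath.

The remedy is to let the bath set the ancilla in each cycle, through the sign of $B$. Fix $b_*>0$. Two microwave (MW) pulses $P_\pm(b)\in SU(2)$ are called *$\eta$-selective* if, for $b_*\le|b|\le g_m$:

- $P_+$ is within $\eta$ of an off-diagonal $SU(2)$ matrix when $b>0$, and of a diagonal one when $b<0$;
- $P_-$ has the same property with the two signs exchanged.

The phases in these matrices may depend arbitrarily on $b$. Frequency sweeps provide such pulses. In the frame that follows the MW frequency,

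$$H(t)=\tfrac N2\big[(b-\Delta(t))S^z+\Omega(t)S^x\big],\qquad |t|\le\ln N. \tag{3}$$

**Lemma.** *Let $\Delta$ and $\Omega$ be bounded and analytic in a strip around the real axis, with $|\Omega(t)|\le C\exp(-ce^{|\mathrm{Re}\,t|})$ there. On the real axis let $\Omega>0$, and let $\Delta$ be real with limits $\Delta_\pm$ at $\pm\infty$. Then the propagator of Eq. (3) is within $Ce^{-cN}$ of an off-diagonal $SU(2)$ matrix if $b$ lies between $\Delta_-$ and $\Delta_+$, and of a diagonal one otherwise. This holds uniformly on compact sets of $b$ that avoid $\Delta_\pm$. If time is compressed by the factor $\ln N$, the error is at most $Ce^{-cN/\ln N}$.*

The proof is in SI B. An example is $\Omega=\Omega_0e^{-\cosh t}$ with $\Delta=\pm g_m(1+\tanh t)$. No calibration is needed, since any $\Omega_0>0$ works, as does any frequency offset smaller than $b_*$.

We replace $e^{-i\tau H}$ by four pulses and one free evolution:

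$$V=P_-P_+P_-\,e^{-i\tau S^zB}\,P_+,\qquad U_F=\Big(\bigotimes_kR_k\Big)V. \tag{4}$$

Here $R_k$ is the imperfect $\pi$ pulse on spin $k$. An off-diagonal matrix $A\in SU(2)$ obeys $A^2=-1$ and $S^zA=-AS^z$. If $D\in SU(2)$ is diagonal, then $DA$ and $AD$ are again off-diagonal. For ideal pulses we therefore have

$$V=(DA)^2e^{i\tau S^zB}\quad(b>0),\qquad V=(AD)^2e^{-i\tau S^zB}\quad(b<0).$$

For $\eta$-selective pulses it follows that

$$\big\|V+e^{i\tau S^z|B|}\big\|\le4\eta\qquad\text{on }|b|\ge b_*. \tag{5}$$

The unknown phases cancel by the double adiabatic echo of magnetic resonance [11]. What remains is the interaction $|B|$. It is even under a global spin flip, as an Ising interaction is. But while $B$ has a definite sign it acts as a sum of single-spin fields, so it cannot heat the bath.

Consider accordingly one spin that undergoes the rotation $R_kZ((-1)^jg_k\tau/2)$ in cycle $j=0,1,\dots$. Let $(-1)^nr_k(n)$ be the $zz$ element of its total rotation after $n$ cycles, and put $w_k=\sup_n[1-r_k(n)]/2$.

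**Theorem 2.** *Let the ancilla start in $|{\downarrow}\rangle$ and the nuclei in $\bigotimes_k(1+p_k\sigma_k^z)/2$. Suppose that the pulses are $\eta$-selective and that*

$$\frac1N\sum_k\big(g_kp_k-2|g_kp_k|\,w_k\big)\ge2b_* . \tag{6}$$

*Then under Eq. (4), for every spin $k$ and every $n$,*

$$\big|(-1)^n\langle\sigma_k^z(n)\rangle-p_kr_k(n)\big|\le n\Big(8\eta+4e^{-Nb_*^2/4g_m^2}\Big). \tag{7}$$

*The same bound holds if the ancilla is reset to $|{\downarrow}\rangle$ after every cycle.*

*Proof.* Define a reference evolution by replacing $V$ in cycle $j$ with $-\exp[-i(-1)^j\tau B/2]$. It keeps the nuclei in a product state with $\langle\sigma_k^z(j)\rangle=(-1)^jp_kr_k(j)$.

In that state $(-1)^jb$ is a sum of $N$ independent variables, each with range at most $2g_m/N$. Its mean is at least $2b_*$ by Eq. (6). Hoeffding's inequality [12] gives, for all $j$,

$$\Pr[(-1)^jb<b_*]\le e^{-Nb_*^2/2g_m^2}.$$

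On the complementary subspace, the true and reference steps differ by at most $4\eta$, by Eq. (5). Applied to a purification of the reference state, they therefore give vectors at distance at most $4\eta+2e^{-Nb_*^2/4g_m^2}$. Each cycle adds at most this amount to the trace distance between the two evolutions. A reset fixes the reference state and cannot increase the distance. Finally, expectation values of $\sigma^z_k$ differ by at most twice the trace distance. ∎

With the Lemma, **the lifetime is at least $e^{cN}$ cycles**, each of duration $\tau+8\ln N$. At a period independent of $N$, it is at least $e^{cN/\ln N}$. The statement about resets shows that the phase of the oscillation is stored in the bath alone.

Condition (6) is easy to check. For $R_k=X(\pi-\epsilon_k)$, pass to the frame that flips by $X(\pi)$ in each cycle. There every step is the same rotation $X(-\epsilon_k)Z(g_k\tau/2)$. Its angle $\nu_k$ obeys $\cos(\nu_k/2)=\cos(\epsilon_k/2)\cos(g_k\tau/4)$. If $\beta_k$ is the tilt of its axis from $z$, then

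$$r_k(n)=1-2\sin^2\!\beta_k\,\sin^2\frac{n\nu_k}2,\qquad w_k\le\sin^2\!\beta_k=\frac{\sin^2(\epsilon_k/2)}{1-\cos^2(\epsilon_k/2)\cos^2(g_k\tau/4)}. \tag{8}$$

Take a common error $\epsilon$ and any common polarization $p>0$.

- For identical couplings $g>0$, Eq. (6) holds for some $b_*>0$ whenever $|\tan(\epsilon/2)|<|\sin(g\tau/4)|$.
- For couplings spread uniformly over $[0,4\pi/\tau]$, the mean of $\sin^2\beta$ is $|\sin(\epsilon/2)|$. By symmetry, weighting with $g$ leaves this mean unchanged. At large $N$, every error $|\epsilon|<\pi/3$ is tolerated, and the peak height is $p(1-|\sin(\epsilon/2)|)$.

The pulses need no symmetry. Let $R_k$ be within $\epsilon$, in the operator norm on Bloch vectors, of a $\pi$ rotation about any equatorial axis. The two-cycle rotation is then within $2\epsilon$ of $Z(g_k\tau)$, so its axis has $\sin\beta_k\le\epsilon/|\sin(g_k\tau/2)|$. At even times the image of $\hat z$ is within $2\sin\beta_k$ of $\hat z$. At odd times it is within $2\sin\beta_k+\epsilon$ of $-\hat z$. Hence

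$$w_k\le \frac{9\epsilon^2}{4\sin^2(g_k\tau/2)}. \tag{9}$$

This covers axis errors, pulse detunings and arbitrary nuclear Zeeman shifts between pulses.

## Spin-Mechanical system

A mechanical mode couples to the spins through $H=\omega_0a^\dagger a+B(a+a^\dagger)$. Completing the square shows that $e^{-itH}=e^{itB^2/\omega_0}$ when $\omega_0t\in2\pi\mathbb Z$. The spins now interact even when $B$ has a definite sign, and unequal couplings remove the permutation symmetry used in Refs. [4,8]. We show that the spread of couplings itself stabilizes the oscillation.

We treat a general cycle $U_F=(\bigotimes_kR_k)V(b)$, where $V(b)$ is a unitary on any ancilla. The assumptions are as follows.

**(a)** The $g_k$ are i.i.d., with a smooth density supported in the interior of a compact interval $G\subset(0,\infty)$. The nuclei start in $[(1+p\sigma^z)/2]^{\otimes N}$ with $p>0$. Put $b_0=p\,\mathbb Eg$.

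**(b)** The pulses are $R_k=X(\pi)E_k$. The $E_k$ are static i.i.d. rotations, independent of the couplings, by angles at most $\epsilon$ about arbitrary axes.

**(c)** For $b$ in fixed neighborhoods of $\pm b_0$, the initial ancilla state $\chi$ obeys

$$\|V(b)\chi-e^{-iN\phi(b)/2}\chi\|\le\eta .$$

Here $\phi$ is real, and $\phi'$ is bounded and Lipschitz on these neighborhoods, uniformly in $N$.

**(d)** For $g\in G$, the angle $g[\phi'(b_0)-\phi'(-b_0)]$ stays a fixed distance from $2\pi\mathbb Z$.

**Theorem 3.** *Under (a)–(d) there is $\epsilon_0>0$, independent of $N$, such that for $\epsilon\le\epsilon_0$ and all $n\ge1$,*

$$\mathbb E\,|\mathcal M(n)-\mu_n|\le C\Big(\frac{\epsilon}{n^2}+\frac{n^3}{\sqrt N}+n\eta\Big), \tag{10}$$

*where $\mu_{n+2}=\mu_n\ge p(1-C\epsilon^2)$.*

The proof is in SI C. The lifetime is at least of order $\min(N^{1/6},1/\eta)$. If $\eta\to0$, period doubling is permanent in the thermodynamic limit, and the beats caused by the pulse errors die out. The function $\phi$ need not be small or even, and no high-frequency limit is taken. The mechanism is Landau damping, known rigorously for the Vlasov and Kuramoto equations [13]. We give three applications.

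*The mechanical mode.* Here $\eta=0$ for every oscillator state, and $\phi'=-\kappa b$ with $\kappa=Nt/\omega_0$ held fixed. Condition (d) reads $\kappa gb_0\notin\pi\mathbb Z$ on $G$.

*The protocol of Ref. [4] at strong drive.* Take $V=e^{-i\tau H}$ from Eq. (1), and let $\chi$ be the state $S^x=1/2$. The rotation axis of $V$ is within an angle $|B|/\omega$ of $x$. Thus (c) holds with

$$\phi=\frac\tau N\sqrt{\omega^2+N^2b^2/4},\qquad \eta=\frac{Ng_m}{2\omega}.$$

Let $\omega/N\to\infty$ with $\kappa=N\tau/4\omega$ fixed. Then $\phi'\to\kappa b$, and (d) is the same condition as above. The original protocol, which fails at fixed parameters by Theorem 1, does have a DTC phase in this scaling.

*An imperfect echo.* Let the four sweeps in Eq. (4) have different waveforms, each selective as in the Lemma, with $b_*<b_0$. By the ordinary adiabatic theorem, each contributes

$$\pm\tfrac12\int\sqrt{(b-\Delta)^2+\Omega^2}\,dt$$

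to $\phi$, up to a locally constant term, with $\eta=O(\ln N/N)$. The two plays of each pulse contribute with opposite signs, because the ancilla enters them in opposite states. The first two derivatives of $\phi-\tau|b|/2$ are therefore bounded by a constant times the $L^1$ distance between the paired waveforms. If $g\tau\notin2\pi\mathbb Z$ on $G$, Theorem 3 applies to every sufficiently small, $N$-independent mismatch. Identical replay is needed for our exponential bound, but the DTC phase survives without it.

## Remote Synchronization of DTCs

Add a second node with $N_2\le N$ nuclei, and couple the two ancillas:

$$H=S_1^zB_1+S_2^zB_2+J(t)(S_1^+S_2^-+S_1^-S_2^+)+\delta(t)(S_1^z-S_2^z).$$

On the span of $|{\uparrow\downarrow}\rangle$ and $|{\downarrow\uparrow}\rangle$, this has the form of Eq. (3). Choose a sweep with $\Delta_-<0<\Delta_+$, compress it to duration $\tau$, and increase $J$ and $\delta$ by the compression factor. The effective offset $\tau(B_1-B_2)/(N\ln N)$ then lies inside the sweep for large $N$.

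By the Lemma, the propagator $Q$ of this sweep obeys $\|Q^2+1\|\le2\eta$ on that subspace, with $\eta=Ce^{-cN}$. On $|{\downarrow\downarrow}\rangle$ the controls have no effect, and $Q^2=e^{i\tau(B_1+B_2)}$.

Now use $V=P_-P_+P_-Q^2P_+$, with the $P_\pm$ acting on the first ancilla, and let $s=\mathrm{sgn}\,B_1$. The algebra leading to Eq. (5) gives, with error at most $6\eta$ when $|B_1|\ge Nb_*/2$,

$$V|{\downarrow\downarrow}\rangle\simeq s\,e^{i\tau B_1/2+i(\tau+t_P)B_2/2}\;e^{-is\tau(B_1+B_2)/2}\,|{\downarrow\downarrow}\rangle . \tag{11}$$

Here $t_P$ is the total duration of the four MW pulses. The first exponential is a fixed precession. It only shifts the equatorial axes of the $R_k$, which Eq. (9) allows. The second applies the alternating field of node 1 to both baths. The proof of Theorem 2 now needs concentration of $B_1$ alone, and gives the following.

**Corollary.** *Absorb the fixed precession into the $R_k$, and start the ancillas in $|{\downarrow\downarrow}\rangle$. If node 1 satisfies Eq. (6), then every spin at both nodes obeys Eq. (7), with $12\eta$ in place of $8\eta$ and with $w_k$ bounded by Eq. (9). The initial polarizations at node 2 are arbitrary.*

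Node 2 may thus be a single spin, or a register storing any bit string. With $J=0$, each of its spins repeats one fixed rotation and has no subharmonic peak unless the angle is exactly $\pi$.

In conclusion, a single ancilla can sustain time-crystalline order in an arbitrarily large bath of non-interacting spins, and rectifying the coupling to $|B|$ makes the lifetime exponential. The cost is a MW amplitude of the order of the total hyperfine field $Ng_m$, and for remote stabilization an exchange larger by a factor of order $\ln N$. Direct nuclear interactions, nuclear relaxation and ancilla decay within a cycle lie outside these models. Our lifetimes are lower bounds, and we do not claim that the exponent $1/6$ is optimal.

## Supplementary Information

### A. Proof of Theorem 1

All estimates below are uniform in $\chi$. If $v$ is an eigenstate of $\sigma^z$, one cycle produces a state of the same form with $v$ replaced by $Xv$, where $X=X(\pi-\epsilon)$. All entries of $X$ are nonzero, so we may assume that both components of $v$ are nonzero.

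**Expansion in histories.** First let $\omega=0$, and expand in the values $s_j=\pm1$ of $2S^z$:

$$|\psi_n\rangle=\sum_{s_0,\dots,s_n}A(s)\,|s_n\rangle\bigotimes_k v_s(g_k),\qquad v_s=X\zeta^{-s_{n-1}\sigma^z}\cdots X\zeta^{-s_0\sigma^z}v,$$

with $\zeta=e^{ig\tau/4}$. The weights $|A(s)|^2$ are those of a Markov chain with flip probability $q=\sin^2(\vartheta/2)<1$.

**Distinct histories do not interfere.** The spinor $v_s$ is a Laurent polynomial in $\zeta$. Its top coefficient is a nonzero multiple of $X|{-s_{n-1}}\rangle$. If $\det(v_s,v_{s'})$ vanishes identically, the top coefficients are parallel, so $s_{n-1}=s'_{n-1}$. Cancelling the last step and repeating gives $s_j=s_j'$ for all $j<n$.

Histories that differ before time $n$ therefore give parallel spinors for only finitely many $\zeta$. Let $\mathcal G$ contain all the corresponding $g$, for all $n$, together with $2\pi\mathbb Z/\tau$. The matrix element of $N^{-1}\sum_k\sigma_k^z$ between two such histories has mean modulus at most $(\mathbb E|\langle v_s|v_{s'}\rangle|)^{N-1}$, which tends to zero. Histories with different $s_n$ have orthogonal ancilla states. Hence at fixed $n$, $\mathcal M(n)$ differs from its classical Markov average by $o(1)$ in mean.

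**The drive $\omega$ drops out.** For a numerical value of $B$,

$$\|e^{-i\tau H}-e^{-i\tau S^zB}\|\le\min(2,C/|B|).$$

Take one of the finitely many product states above. Jointly over couplings and measurement outcomes, $B$ is a sum of $N$ bounded i.i.d. variables that are not identically zero. So $|B|\to\infty$ in probability. Telescoping over the $n$ cycles shows that $\omega$ changes the state by $o(1)$ in mean.

**The classical process has no subharmonic peak.** Fix $g\notin\mathcal G$. Let $x_n\in\mathbb R^3\oplus\mathbb R^3$ hold the contributions of $s_n=\pm1$ to the mean Bloch vector. Then $x_{n+1}=TOx_n$. Here $O=O_+\oplus O_-$ with $O_\pm=XZ(\pm g\tau/2)$, and $T$ is the symmetric transition matrix, with eigenvalues $1$ and $1-2q>-1$.

If $TOx=-x$, then $T$ preserves the norm of $Ox$ and therefore fixes it. So $Ox=-x$. For $x\neq0$, one of the $O_\pm$ would be a $\pi$ rotation. But its $SU(2)$ trace is $2\sin(\epsilon/2)\cos(g\tau/4)\ne0$.

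The contraction $-TO$ thus has no nonzero fixed vector, and the Cesàro means of its powers tend to zero. The law of large numbers for the couplings and dominated convergence in $g$ finish the proof. ∎

### B. Proof of the Lemma

We use superadiabatic iteration [14]. The Bloch equation is $\dot{\mathbf u}=\Lambda\,\mathbf h\times\mathbf u$, with $\Lambda=N/2$ and $\mathbf h=(\Omega,0,b-\Delta)$. On the real axis $|\mathbf h|$ is bounded below, uniformly in $b$. Hence $E=\sqrt{\mathbf h\cdot\mathbf h}$, $1/E$ and $\mathbf e=\mathbf h/E$ are bounded and analytic in some strip $|\mathrm{Im}\,t|\le\rho$.

Starting from $\mathbf v_0=0$, define

$$\mathbf u_j=\sqrt{1-\mathbf v_j\cdot\mathbf v_j}\;\mathbf e+\mathbf v_j,\qquad \mathbf v_{j+1}=-\frac{\mathbf e\times\dot{\mathbf u}_j}{\Lambda E}.$$

Let $\|\cdot\|_j$ be the supremum norm on the strip of half-width $\rho-jK/\Lambda$. Cauchy's estimate gives $\|\mathbf v_1\|_1\le C/K$. As long as the iterates are bounded by $1/2$, it also gives

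$$\|\mathbf v_{j+1}-\mathbf v_j\|_{j+1}\le (C/K)\,\|\mathbf v_j-\mathbf v_{j-1}\|_j .$$

Choose $K$ so that $C/K\le1/4$. Then all iterates are bounded by $1/3$. We stop at $j=\lfloor\rho\Lambda/2K\rfloor$.

For real $t$, $\mathbf u_j$ is a real unit vector with $\mathbf u_j\cdot\mathbf e\ge\sqrt{8}/3$. The residual $\mathbf r=\dot{\mathbf u}_j-\Lambda\mathbf h\times\mathbf u_j$ satisfies

$$\mathbf u_j\cdot\mathbf r=0,\qquad \mathbf e\times\mathbf r=\Lambda E(\mathbf v_j-\mathbf v_{j+1}).$$

Thus $|\mathbf r|\le C\Lambda4^{-j}$. The exact flow is a rotation, so $\mathbf u_j$ stays within $C\Lambda4^{-j}\ln N$ of an exact solution throughout the pulse.

It remains to examine the endpoints. On discs of radius $\rho$ about $\pm\ln N$, the $xy$ part of $\mathbf e$ is at most $\gamma=Ce^{-cN}$. Cauchy's estimate on shrinking discs gives

$$\|\mathbf v_{j+1}^{xy}\|\le(C/K)(\gamma+\|\mathbf v_j^{xy}\|).$$

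With $K$ chosen large enough, $\|\mathbf v_j^{xy}\|\le\gamma$ at every step. Hence $\mathbf u_j(\pm\ln N)$ is within $C\gamma$ of $\mathrm{sgn}(b-\Delta_\pm)\hat z$.

The propagator therefore maps $\hat z$ to $-\hat z$ or to $\hat z$, as claimed, with exponentially small error. This is the asserted matrix form. Returning to a fixed frame adds only $b$-independent $z$ rotations. Compressing time replaces $\Lambda$ by $N/(2\ln N)$. ∎

### C. Proof of Theorem 3

Work in the frame that flips by $X(\pi)$ in each cycle. In this frame the pulse error $E_n$ of a given spin and the function $\phi_n(x)=\phi((-1)^nx)$ have period two in $n$. Put $F_n=\phi_n'$. The mean-field equations are

$$\mathbf m_{n+1}=O_n\mathbf m_n,\quad O_n=E_nZ(gh_n),\quad \mathbf m_0=p\hat z,\quad b_n=\mathbb E[g\,m_n^z],\quad h_n=F_n(b_n). \tag{12}$$

Steps 1–3 solve these equations, and Step 4 bounds the finite-$N$ corrections. Write $\langle n\rangle=1+|n|$.

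**1. Dephasing in a trial field.** Drop the last equation in (12). Instead take $h_n=\bar h_n+d_n$, where

$$\bar h_{n+2}=\bar h_n,\qquad|\bar h_n-F_n(b_0)|\le\delta,\qquad|d_n|\le\delta\langle n\rangle^{-2}. \tag{13}$$

We choose $\delta$ small first, and then $\epsilon_0$. We fix the pulse error and average over it at the end; all bounds are uniform in it.

For $d=0$, the two-cycle rotation is $Z(g(\bar h_0+\bar h_1))+O(\epsilon)$. This estimate and those in the next display also hold for $g$-derivatives up to any fixed order. By (d), the eigenvalue $1$ is isolated, so the rotation axis is smooth in $g$ and equals $\hat z+O(\epsilon)$. The $n$-cycle rotation therefore has the Floquet form $W_nZ(n\nu)W_0^{-1}$, with smooth rotations $W_{n+2}=W_n$ and

$$W_n\hat z=\hat z+O(\epsilon),\qquad 2\nu=g(\bar h_0+\bar h_1)+O(\epsilon).$$

By (d) again, $|d\nu/dg|\ge c$, and $\nu$ ranges over an interval shorter than $\pi$. We use $\nu$ as the variable.

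For general $d$, set $\mathbf m_n=W_nZ(n\nu)\mathbf y_n$ and $\mathbf a_n=Z(-n\nu)W_n^{-1}\hat z$. Then $m_n^z=\mathbf a_n\cdot\mathbf y_n$, and $\mathbf y_{n+1}$ is obtained by rotating $\mathbf y_n$ about $\mathbf a_n$ through the angle $gd_n$. Decompose

$$\mathbf a_n=c_n\hat z+\mathbf t_n .$$

The coefficient $c_n=1-O(\epsilon^2)$ is smooth and has period two. The transverse vector $\mathbf t_n$ is a combination of $e^{\pm in\nu}$ with smooth $O(\epsilon)$ coefficients.

The propagator $Y(n,j)$ of $\mathbf y$ obeys

$$Y(n,j)=1+\sum_{l=j}^{n-1}d_l\sum_{|r|\le2}e^{irl\nu}A_{l,r}\,Y(l,j), \tag{14}$$

with uniformly smooth matrices $A_{l,r}$. Extend all smooth coefficients to $2\pi$-periodic functions of $\nu$, using a cutoff equal to one on the support of the density. For Fourier coefficients $\hat f(l)$, define $\|f\|_*=\sup_l\langle l\rangle^2|\hat f(l)|$. The elementary inequality

$$\sum_j\langle j\rangle^{-2}\langle l-rj\rangle^{-2}\le C\langle l\rangle^{-2}\qquad(|r|\le2)$$

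gives the three bounds

$$\|ff'\|_*\le C\|f\|_*\|f'\|_*,\qquad\Big\|\sum_l\langle l\rangle^{-2}e^{irl\nu}f_l\Big\|_*\le C\sup_l\|f_l\|_*,\qquad|\mathbb E[fe^{il\nu}]|\le\frac{C\|f\|_*}{\langle l\rangle^{2}}. \tag{15}$$

The last one uses the smoothness of the density. Equation (14) now yields

$$\|Y(n,j)\|_*\le1+C\delta\max_{j\le l<n}\|Y(l,j)\|_* ,$$

so $\|Y(n,j)\|_*\le2$ for small $\delta$.

Let $\mathbf x_n=Y(n,j)\mathbf x_j$ be any solution with $\|\mathbf x_j\|_*\le C$. Rodrigues' rotation formula gives

$$x_{n+1}^z-x_n^z=(\hat z\times\mathbf t_n)\cdot\big[\sin(gd_n)\,\mathbf x_n+(1-\cos gd_n)\,\mathbf a_n\times\mathbf x_n\big].$$

The first term carries a factor $d_ne^{\pm in\nu}$, and the second is $O(\epsilon d_n^2)$. By Eq. (15), for any weight with $\|f\|_*\le C$,

$$|\mathbb E[f\,(x^z_{n+1}-x^z_n)]|\le C\epsilon\langle n\rangle^{-4}. \tag{16}$$

Since $\sum|d_n|<\infty$, $\mathbf y_n$ has a pointwise limit $\mathbf y_\infty$. Its angle from $\hat z$ starts at $O(\epsilon)$ and changes by at most $C\epsilon|d_n|$ per step. Its length is $p$, so $y_\infty^z=p(1-O(\epsilon^2))$. Apply Eq. (15) to $\mathbf t_n\cdot\mathbf y_n$ and Eq. (16) to $c_ny_n^z$. The result is

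$$\mathbb E[f\,m_n^z]=\mathbb E[f\,c_ny_\infty^z]+O(\epsilon\langle n\rangle^{-2}). \tag{17}$$

**2. Self-consistency.** With $f=g$, Eq. (17) gives $b_n=\bar b_n+O(\epsilon\langle n\rangle^{-2})$, where $\bar b_n=b_0+O(\epsilon^2)$ has period two. Define

$$\bar h_n'=F_n(\bar b_n),\qquad d_n'=F_n(b_n)-F_n(\bar b_n).$$

For small $\epsilon$, this maps the set (13) into itself. That set is convex and compact in $\mathbb R^2\times\ell^1$. The map is continuous, because each $b_n$ depends continuously on finitely many fields, and $\bar b$ is a uniform limit of the even and odd subsequences.

Schauder's theorem gives a fixed point. It solves the recursion (12), whose solution is unique. All the estimates of Step 1 therefore hold for that solution. We put $\mu_n=\mathbb E[c_ny^z_\infty]$.

**3. Linear response.** With all other fields held fixed, for $j<n$,

$$K(n,j)\equiv\frac{\partial b_n}{\partial h_j}=\mathbb E\big[g^2\,\mathbf a_n\cdot Y(n,j)(\mathbf a_j\times\mathbf y_j)\big].$$

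Expand $\mathbf a_n$ and $\mathbf a_j$ into longitudinal and transverse parts. Each term containing a $\mathbf t$ has a factor $\epsilon$ and a frequency $\pm n$, $\pm j$ or $\pm n\pm j$, so Eq. (15) applies. The remaining term involves the $z$ component of the solution with $\mathbf x_j=\hat z\times\mathbf y_j$. This component vanishes at time $j$, so Eq. (16) bounds the term by $C\epsilon\langle j\rangle^{-3}$. Altogether,

$$|K(n,j)|\le C\epsilon\big(\langle j\rangle^{-2}+\langle n-j\rangle^{-2}\big),\qquad\sup_n\sum_{j<n}|K(n,j)|\le C\epsilon. \tag{18}$$

**4. Finite $N$.** We compare with a truncated dynamics, a device familiar from mean-field theory [15]. Fix a final time $M\le N^{1/6}$; for later times Eq. (10) is trivial. Let $\lambda=c/M^2$, with $c$ small.

Let $\tilde\phi_n$ equal $\phi_n$ on $[b_n-\lambda,b_n+\lambda]$, and continue it linearly outside, with a continuous derivative. The truncated dynamics uses $e^{-iN\tilde\phi_n(b)/2}$ in place of $V$. In its Heisenberg picture define

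$$\xi_n=b(n)-b_n,\qquad D_n=\tilde\phi_n'(b(n))-h_n .$$

The Lipschitz bound gives $\|D_n\|\le C\lambda$ and $D_n^2\le C\xi_n^2$.

The interaction rotates spin $k$ about $z$. The angle is $N/2$ times the difference of $\tilde\phi_n$ between the two values of $\sigma^z_k$, which equals $g_k\tilde\phi_n'(b)+O(1/N)$. Hence, in operator norm,

$$\boldsymbol\sigma_k(n+1)=O_{n,k}\,Z(g_kD_n)\,\boldsymbol\sigma_k(n)+O(1/N). \tag{19}$$

Here $O_{n,k}$ is $O_n$ evaluated for spin $k$, and functions of $D_n$ stand to the left of $\boldsymbol\sigma_k(n)$.

Let $\|A\|_2^2=\mathbb E\langle A^\dagger A\rangle$ in the initial state, so that $\|AA'\|_2\le\|A\|\,\|A'\|_2$. For a real vector function $\mathbf f$ of the coupling and pulse error, set

$$u_n(\mathbf f)=\frac1N\sum_k\mathbf f_k\cdot\boldsymbol\sigma_k(n)-\mathbb E[\mathbf f\cdot\mathbf m_n].$$

In particular $\xi_n=u_n(g\hat z)$. Define

$$u^*=\max_{n\le M}\ \sup_{|\mathbf f|\le1}\|u_n(\mathbf f)\|_2,\qquad \xi^*=\max_{n\le M}\|\xi_n\|_2\le g_mu^* .$$

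Independence gives $\|u_0(\mathbf f)\|_2\le N^{-1/2}$ for $|\mathbf f|\le1$.

Expand Eq. (19) in powers of $D_n$, and split each sum over $k$ into its mean-field value and its fluctuation. This gives

$$u_{n+1}(\mathbf f)=u_n(O_n^T\mathbf f)+D_n\,\mathbb E[g\,\mathbf f\cdot O_n(\hat z\times\mathbf m_n)]+\mathcal R_n .$$

Apart from the $O(1/N)$ error, $\mathcal R_n$ consists of terms $D_n^r u_n(\cdot)$ with $r\ge1$ and multiples of $D_n^r$ with $r\ge2$. Their coefficients are bounded by $g_m^r/r!$. Thus $\|\mathcal R_n\|_2\le C(\lambda u^*+1/N)$.

Now iterate. Rotations preserve $|\mathbf f|$, so the coefficient of each $D_j$ is bounded. For $\mathbf f=g\hat z$ that coefficient is exactly $K(n,j)$. Using Eq. (18),

$$u^*\le N^{-1/2}+CM\xi^*+CM(\lambda u^*+1/N),$$

$$\xi^*\le CN^{-1/2}+C\epsilon\,\xi^*+CM(\lambda u^*+1/N).$$

The first inequality gives $u^*\le C(N^{-1/2}+M\xi^*)$. Insert this in the second. Since $\epsilon$ and $\lambda M^2$ are small, we obtain

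$$\xi^*\le CN^{-1/2},\qquad u^*\le CMN^{-1/2}.$$

Finally we remove the truncation. By (c), the true and truncated steps agree to within $\eta$ on states with ancilla $\chi$ and $|b-b_n|\le\lambda$. By Chebyshev's inequality, the rest of the purified truncated state has mean norm at most $\xi^*/\lambda$. After $M$ cycles, the mean distance between the two states is at most

$$M(\eta+2\xi^*/\lambda)\le M\eta+CM^3/\sqrt N .$$

Combining this with the bound on $u_M(\hat z)$ and with Eq. (17) for $f=1$ proves Eq. (10) at $n=M$. ∎
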